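\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
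\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[Descent of exceptional collections along quadric bundles]{Descent of exceptional collections\\ along quadric bundles\\ via a change of grading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14A22, 14C15, 14N35}
\keywords{Exceptional collections, quadric bundles, spinor bundles, dg algebras, noncommutative motives, Dubrovin's conjecture}

\begin{abstract}
If a variety has a full exceptional collection, then the noncommutative motive of each of its semi-orthogonal components is a sum of $\otimes$-units, but the components need not contain any exceptional object. We prove that full exceptional collections nevertheless descend along a class of quadric bundles, over an arbitrary smooth projective base. The class contains the products with odd-dimensional quadrics as well as non-trivial bundles. The proof converts the weights of a torus action into cohomological degrees, and then deforms the resulting dg algebra until the spinor component becomes a direct factor. As an application, the first part of Dubrovin's conjecture holds for all smooth projective varieties if it holds for those with big anticanonical class.
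\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a smooth projective complex variety whose derived category $\cD^b(Y)$ has a full exceptional collection. Marcolli and Tabuada \cite{MT} proved that its rational Chow motive is a sum of powers of the Lefschetz motive. They also proved that the rational noncommutative motive of every semi-orthogonal component of $\cD^b(Y)$ is a sum of $\otimes$-units. This second statement does not lift from motives to categories. A component can be non-zero and contain no exceptional object \cite{KuzJH}, even when $Y$ is a rational surface \cite{Krah}.

Components of geometric origin are expected to behave better. Dubrovin's conjecture ties full exceptional collections to the semi-simplicity of quantum cohomology, and semi-simplicity is known to descend along projective bundles and blow-ups \cite{IK,Iritani}. This leads to the following questions:

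\smallbreak
{\bf Question A:} {\em Let $Y\to X$ be a bundle of rational homogeneous spaces. If $\cD^b(Y)$ has a full exceptional collection, does $\cD^b(X)$ have one?}

\smallbreak
{\bf Question B:} {\em Dubrovin's conjecture was first stated for Fano varieties. Does its general form follow from the case of varieties whose anticanonical class is positive in some sense?}
\smallbreak

The difficulty in Question A is that the given collection need not be related to the fibration in any way. In this article we answer Question A for a class of quadric bundles, with no assumption on the base or on the collection. We deduce a positive answer to Question B when ``positive'' means ``big''. These results fall short of Dubrovin's conjecture itself, which we neither prove nor disprove.

\section{Statement of results}\label{sec:statements}

We work over $\bbC$. Let $X$ be a smooth projective variety and $U$ a vector bundle of rank $r\geq 1$ on $X$. The identity of $U$ defines a section $q$ of $U\otimes U^\vee\subset \Sym^2(U\oplus U^\vee)$. Consider the graded $\cO_X$-algebras
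\begin{equation}\label{eq:R}
R':=\Sym(U\oplus U^\vee)\,,\qquad R:=R'[z]/(z^2-q)\,,
\end{equation}
where $z$ has degree one, and put $\cQ(U):=\Proj_X R$. The projection $\pi:\cQ(U)\to X$ is a bundle of smooth quadrics of dimension $n:=2r-1$. Our main result is the following:

\begin{theorem}\label{thm:main}
Assume that $U$ has a nowhere vanishing section. Then $\cD^b(\cQ(U))$ has a full exceptional collection if and only if $\cD^b(X)$ has one.
\end{theorem}

Applying the theorem repeatedly, with $U$ trivial,  gives a cancellation statement.

\begin{corollary}\label{cor:product}
Let $Q_1,\ldots,Q_p$ be smooth quadrics of odd dimension. If the category $\cD^b(X\times Q_1\times\cdots\times Q_p)$ has a full exceptional collection, then so does $\cD^b(X)$.
\end{corollary}

Theorem~\ref{thm:main} comes from an operation on dg algebras which preserves full exceptional collections but can disconnect the derived category. Let $A$ be a dg algebra with an additional grading, called the weight, and let $\partial$ be a skew differential of weight one. Adding the weight to the degree, and $\partial$ to the differential, produces a new dg algebra $\Tot(A,\partial)$. The definitions are given in \S\ref{sec:prelim}.

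\begin{theorem}\label{thm:main2}
Let $A$ be a triangular weighted dg algebra with a skew differential $\partial$. If $\perf(A)$ has a full exceptional collection of weighted modules, then $\perf(\Tot(A,\partial))$ has a full exceptional collection of the same length.
\end{theorem}

The category $\cD^b(\cQ(U))$ is glued from $n+1$ copies of $\cD^b(X)$, one of which is attached to a spinor bundle. A section of $U$ defines a skew differential, and this differential turns the bimodule joining the spinor copy to the other copies into a Koszul complex. When the section has no zeros this complex is exact, so $\cD^b(X)$ becomes a direct factor.

\begin{remark}
The closest earlier result is due to Lin and Zhang \cite{LZ}. They proved that a full exceptional collection on $X\times\bbP^1$ descends to $X$ when all its members are external products $M\boxtimes\cO(a)$. Their proof uses an action of the Sweedler Hopf algebra on the sections of $\cO_{\bbP^1}(a)$. Our operator $\partial$ is the skew-primitive generator of that Hopf algebra, and the idea of using it comes from their work. What is added here is its action on quadric bundles and spinor modules, and its use as a deformation, which is what allows arbitrary exceptional objects. The change of grading, often called shearing, and the deformation theory of exceptional collections (see for instance \cite{Hu}) are standard tools.
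\end{remark}

\subsection*{Dubrovin conjecture}
The first part of Dubrovin's conjecture \cite{Dub}, in the form without Fano hypothesis proposed by Bayer \cite{Bay}, is the following. By \cite{HMT,MT}, no Hodge--Tate condition has to be added to it.

\medbreak
{\bf Conjecture:} {\it The big quantum cohomology of a smooth projective variety $X$ is generically semi-simple if and only if $\cD^b(X)$ has a full exceptional collection.}
\medbreak

\begin{corollary}\label{cor:Dubrovin}
If either implication of the conjecture holds for all smooth projective varieties with big anticanonical class, then it holds for all smooth projective varieties.
\end{corollary}

Only the implication from semi-simplicity to exceptional collections requires Theorem~\ref{thm:main}. It requires it for non-trivial bundles, since $-K_{X\times Q}$ is big only when $-K_X$ is.

The conjecture predicts that a variety with a full exceptional collection is rationally connected \cite[Conj.~1.10]{LZZ}, although such a variety need not be stably rational \cite[Thm.~1.4]{LZZ}. When the anticanonical class is nef instead of big, this prediction follows quickly from known structure theorems.

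\begin{proposition}\label{prop:nef}
Let $X$ be a smooth projective variety with $-K_X$ nef. If $\cD^b(X)$ has a full exceptional collection, then $X$ is rationally connected.
\end{proposition}

\section{Examples of quadric bundles}\label{sec:examples}

\subsection*{Bundles with a trivial summand}
For every vector bundle $F$ on $X$, Theorem~\ref{thm:main} applies to $U=F\oplus\cO_X$. The quadric bundle is then defined by the sum of the hyperbolic form of $F$ and a constant non-degenerate form of rank three.

\subsection*{Bundles of large rank}
A general section of a globally generated bundle of rank greater than $\dim X$ has no zeros. So the theorem applies to every sufficiently ample twist of any vector bundle of rank greater than $\dim X$.

\subsection*{Cases not covered}
Our argument says nothing about quadrics of even dimension greater than two, about general projective bundles, or about blow-ups. It uses the fact that the involution $z\mapsto -z$ of $\cQ(U)$, which fixes a divisor, belongs to a one-parameter group of automorphisms.

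\section{Motivic decompositions}

The semi-orthogonal decomposition \eqref{eq:sod} below shows that the noncommutative motive of $\cQ(U)$ is the sum of $2r$ copies of that of $X$. The Chow motive $M(X)_\bbQ$ is a direct summand of $M(\cQ(U))_\bbQ$. Hence, if $\cQ(U)$ has a full exceptional collection, \cite{MT} already implies that $M(X)_\bbQ$ is a sum of powers of the Lefschetz motive.

Noncommutative motives cannot give more. The product of $\cD^b(\bbC)$ with Krah's phantom \cite{Krah} has the noncommutative motive of a point, and it has no full exceptional collection. The proof of Theorem~\ref{thm:main} uses the gluing bimodules of \eqref{eq:sod}, which the motive forgets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Modules are right dg modules. For a dg algebra $A$ we write $\cD(A)$ for its derived category and $\perf(A)$ for the subcategory of perfect modules; see \cite{Keller}. The cohomological degree of an element $a$ is $|a|$. A sequence $(N_1,\ldots,N_m)$ is an exceptional collection if $\RHom(N_i,N_i)=\bbC$ and $\RHom(N_i,N_j)=0$ for $i>j$. The subcategory it generates is admissible, hence thick. In particular, an exceptional collection in $\perf(A)$ is full as soon as this subcategory contains $A$.

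\subsection{Weighted dg algebras}\label{sub:weighted}
A {\em weighted dg algebra} is a dg algebra $A$ with a decomposition into finitely many subcomplexes $A=\bigoplus_{w\in\bbZ}A_w$ such that $A_vA_w\subset A_{v+w}$. The weight of a homogeneous element $a$ is denoted by $w(a)$. A {\em skew differential} is a linear map $\partial:A\to A$ of degree $0$ and weight $1$ such that
\begin{equation}\label{eq:skew}
\partial^2=0\,,\qquad \partial d=d\partial\,,\qquad \partial(ab)=\partial(a)b+(-1)^{w(a)}a\,\partial(b)\,.
\end{equation}
We call $(A,\partial)$ {\em triangular} if $A$ has finite-dimensional total cohomology and its unit is a sum of orthogonal idempotents $e_0,\ldots,e_n$ with the following properties:
\begin{itemize}
\item[(i)] each $e_i$ has degree and weight zero, and $de_i=\partial e_i=0$;
\item[(ii)] $e_iAe_j=0$ for $i<j$;
\item[(iii)] each $e_iAe_i$ is a smooth dg algebra concentrated in weight zero.
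\end{itemize}

A {\em weighted module} is a dg module with a compatible decomposition by weights, possibly infinitely many. Weighted modules have a derived category $\cD^{\gr}(A)$. It is compactly generated by the modules $A\langle v\rangle$, where $\langle v\rangle$ raises all weights by $v$. For $N$ compact in $\cD^{\gr}(A)$ we have
\begin{equation}\label{eq:homs}
\Hom_{\cD(A)}(N,N')\simeq\bigoplus_{v\in\bbZ}\Hom_{\cD^{\gr}(A)}(N\langle v\rangle,N')\,,
\end{equation}
since this holds for the generators.

\begin{lemma}\label{lem:model}
Let $N$ be a weighted module which is perfect as an $A$-module. Then $N$ is compact in $\cD^{\gr}(A)$, and it is isomorphic there to a semi-free weighted module with finitely many weights.
\end{lemma}
\begin{proof}
Replace $N$ by a semi-free weighted resolution. Taking the weight-preserving part of a homomorphism shows that $\Hom_{\cD^{\gr}(A)}(N,-)$ is a natural retract of $\Hom_{\cD(A)}(N,-)$. It therefore commutes with direct sums, so $N$ is compact. Hence $N$ is a summand in $\cD^{\gr}(A)$ of a finite semi-free weighted module. The mapping telescope of the corresponding idempotent is the required model.
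\end{proof}

\subsection{The total dg algebra}\label{sub:tot}
Let $B$ be the vector space $A$, with the same weights and with
$$\deg a:=|a|+w(a)\,,\quad a*b:=(-1)^{w(a)|b|}ab\,,\quad D_0a:=da\,,\quad D_1a:=(-1)^{|a|}\partial a\,.$$
The product $*$ is associative. By \eqref{eq:skew}, the operators $D_0$ and $D_1$ satisfy
$$D_k(a*b)=D_k(a)*b+(-1)^{\deg a}a*D_k(b)\,,\qquad D_0^2=D_1^2=D_0D_1+D_1D_0=0\,.$$
Thus $B_c:=(B,D_0+cD_1)$ is a dg algebra for every $c\in\bbC$. We put $\Tot(A,\partial):=B_1$. For $c\neq0$ the map $a\mapsto c^{w(a)}a$ is an isomorphism $B_1\simeq B_c$. The $B_c$ are the fibers of the dg $\bbC[u]$-algebra
$$\fB:=(B[u],D_0+uD_1)\,,\qquad \deg u=0\,.$$

\section{Proof of Theorem~\ref{thm:main2}}

We carry the collection from $A$ to $B_0$, extend its members to $\fB$, and restrict them to a general fiber.

\begin{lemma}\label{lem:shear}
If $\perf(A)$ has a full exceptional collection of $m$ weighted modules, then so does $\perf(B_0)$.
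\end{lemma}
\begin{proof}
Given a weighted $A$-module $N$, let $N^\sh$ be the same vector space, with the same weights and differential, and with
$$\deg x:=|x|+w(x)\,,\qquad x*a:=(-1)^{w(x)|a|}xa\,.$$
This defines an isomorphism from the category of weighted $A$-modules to that of weighted $B_0$-modules. It preserves exact sequences and quasi-isomorphisms, so it induces a triangulated equivalence $\cD^{\gr}(A)\simeq\cD^{\gr}(B_0)$ which sends $A$ to $B_0$. The map $x\mapsto(-1)^{|x|}x$ identifies $(N\langle1\rangle)^\sh$ with $N^\sh\langle1\rangle[-1]$.

Let $(E_1,\ldots,E_m)$ be the given collection. By Lemma~\ref{lem:model} the $E_i$ are compact in $\cD^{\gr}(A)$, so the $E_i^\sh$ are perfect over $B_0$. By \eqref{eq:homs}, the cohomologies of $\RHom_{B_0}(E_i^\sh,E_j^\sh)$ and $\RHom_A(E_i,E_j)$ have the same total dimension. This dimension is zero for $i>j$ and one for $i=j$. Hence the $E_i^\sh$ form an exceptional collection.

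To prove fullness, put $K_m:=A$ and define by descending induction
$$K_{i-1}:=\Cone\Big(\bigoplus_{v,p}\Hom_{\cD^{\gr}(A)}(E_i\langle v\rangle[p],K_i)\otimes E_i\langle v\rangle[p]\too K_i\Big)\,.$$
By \eqref{eq:homs} the sums are finite, and after forgetting weights $K_{i-1}$ is the left mutation of $K_i$ through $E_i$. So $K_0$ is right orthogonal to all the $E_i$, and therefore vanishes. Thus $A$ lies in the triangulated subcategory of $\cD^{\gr}(A)$ generated by the $E_i\langle v\rangle$. Applying $(-)^\sh$ and forgetting weights, we find that $B_0$ lies in the subcategory generated by the $E_i^\sh$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $V$ be a vector space graded by degree and weight, with finitely many weights. Let $D_k$, $k\geq0$, be operators of degree $1$ and weight $k$ such that $D:=\sum_k u^kD_k$ has square zero. If $H^*(V,D_0)$ is finite-dimensional, then $(V[u],D)$ is a perfect complex of $\bbC[u]$-modules.
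\end{lemma}
\begin{proof}
Choose a weight-preserving contraction of $(V,D_0)$ onto its cohomology. The operator $D-D_0$ strictly raises the weight in $V$, so the series of the homological perturbation lemma are finite sums. They give a homotopy equivalence between $(V[u],D)$ and a complex with underlying module $H^*(V,D_0)[u]$.
\end{proof}

In particular, $\fB$ and its summands $e_i\fB$ are perfect over $\bbC[u]$.

\begin{lemma}\label{lem:perfect}
A $\fB$-module which is perfect over $\bbC[u]$ is perfect over $\fB$.
\end{lemma}
\begin{proof}
Let $\fN$ be such a module. We argue by induction on the largest $i$ for which $\fN e_i$ is not acyclic; if there is none then $\fN\simeq0$. By \S\ref{sub:weighted}(iii) we have $e_i\fB e_i=(e_iAe_i)[u]$, which is smooth over $\bbC[u]$. Over a smooth dg algebra, a module which is perfect over the ground ring is perfect \cite[Lemma~2.8]{TV}. So $\fN e_i$ is perfect over $e_i\fB e_i$, and the source of the multiplication map
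$$\fN e_i\otimes^{\mathbf L}_{e_i\fB e_i}e_i\fB\too\fN$$
is perfect over $\fB$, hence also over $\bbC[u]$. By \S\ref{sub:weighted}(ii), this map becomes a quasi-isomorphism after multiplication by $e_j$ for every $j\geq i$. The induction hypothesis applies to its cone.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $N$ be a weighted $B_0$-module which is an exceptional object of $\perf(B_0)$. Then $N$ is the fiber at $u=0$ of a perfect $\fB$-module.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:model} we may assume that $N$ is semi-free and has finitely many weights. Denote its differential by $D_0^N$. The complex $\Hom_B(N,N)$ is the direct sum of its weight components, and it has no cohomology in degree $2$. Brackets below are graded commutators. We construct operators $D_k^N$, $k\geq1$, of degree $1$ and weight $k$, such that
\begin{equation}\label{eq:MC}
\sum_{i=0}^kD_i^ND_{k-i}^N=0\,.
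\end{equation}
They will be $B$-linear for $k\geq2$, while $D_1^N$ will satisfy
\begin{equation}\label{eq:Leibniz}
D_1^N(x*b)=D_1^N(x)*b+(-1)^{\deg x}x*D_1(b)\,.
\end{equation}

Let $\nabla$ be the operator which satisfies \eqref{eq:Leibniz} and vanishes on a homogeneous basis of $N$. Since $D_0$ and $D_1$ anticommute on $B$, the operator $[D_0^N,\nabla]$ is $B$-linear. It is a cocycle of degree $2$ and weight $1$. Hence it equals $-[D_0^N,h]$ for a $B$-linear operator $h$ of degree $1$ and weight $1$. Put $D_1^N:=\nabla+h$.

Now let $k\geq2$, and suppose that $D_1^N,\ldots,D_{k-1}^N$ have been constructed. The operator $\theta:=\sum_{i=1}^{k-1}D_i^ND_{k-i}^N$ is $B$-linear. For $k=2$ this follows from $D_1^2=0$. For $k>2$ it follows because the commutator of $D_1^N$ with a $B$-linear operator is $B$-linear. The square of $\sum_{i<k}D_i^N$ equals $\theta$ up to terms of weight greater than $k$, and it commutes with $\sum_{i<k}D_i^N$. Taking components of weight $k$ gives $[D_0^N,\theta]=0$. Hence $\theta=-[D_0^N,D_k^N]$ for a $B$-linear operator $D_k^N$ of degree $1$ and weight $k$, which is \eqref{eq:MC}.

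Since $N$ has finitely many weights, $D_k^N=0$ for large $k$. So $(N[u],\sum_ku^kD_k^N)$ is a $\fB$-module whose fiber at $0$ is $N$. It is perfect by Lemmas~\ref{lem:perturb} and \ref{lem:perfect}.
\end{proof}

Let $(N_1,\ldots,N_m)$ be the full exceptional collection of $\perf(B_0)$ given by Lemma~\ref{lem:shear}, and let $\fN_1,\ldots,\fN_m$ be perfect extensions given by Lemma~\ref{lem:lift}. For perfect $\fB$-modules, the complexes $\RHom_\fB(-,-)$ are perfect over $\bbC[u]$, and their formation commutes with passage to derived fibers. Put $\fK_m:=\fB$ and
$$\fK_{i-1}:=\Cone\big(\RHom_\fB(\fN_i,\fK_i)\otimes^{\mathbf L}_{\bbC[u]}\fN_i\too\fK_i\big)\,.$$
Consider the following finitely many perfect complexes of $\bbC[u]$-modules:
\begin{equation}\label{eq:list}
\Cone\big(\bbC[u]\to\RHom_\fB(\fN_i,\fN_i)\big)\,,\qquad\RHom_\fB(\fN_i,\fN_j)\ \ (i>j)\,,\qquad\fK_0\,.
\end{equation}
Their fibers at $0$ vanish, because $(N_1,\ldots,N_m)$ is a full exceptional collection. By semi-continuity, their fibers also vanish at some $c\neq0$. The vanishing for the first two families in \eqref{eq:list} says that the fibers of the $\fN_i$ at $c$ form an exceptional collection in $\perf(B_c)$. The vanishing for $\fK_0$ says that $B_c$ lies in the subcategory which they generate. Since $B_c\simeq\Tot(A,\partial)$, the theorem follows.

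\section{Proof of Theorem~\ref{thm:main}}

\subsection{The spinor bundle}
Give weight $0$ to $U$, weight $-2$ to $U^\vee$ and weight $-1$ to $z$. The relation $z^2=q$ is homogeneous, so we obtain a weight grading of $R$, that is, an action of $\bbG_m$ on $\cQ:=\cQ(U)$ over $X$. All the weights of $R'$ are even. In this section, subscripts on $R$ and on $R$-modules refer to the polynomial degree.

Let $M:=\wedge^\bullet U\otimes R'$, where $\wedge^kU$ has polynomial degree $0$ and weight $k$. Consider the $R'$-linear operators on $M$ given by
\begin{align*}
\kappa(v_1\wedge\cdots\wedge v_k\otimes1)&:=\sum_j(-1)^{j-1}v_1\wedge\cdots\wedge\widehat{v_j}\wedge\cdots\wedge v_k\otimes v_j\,,\\
\epsilon(\omega\otimes1)&:=\sum_i(u_i\wedge\omega)\otimes u_i^\vee\,,
\end{align*}
where $(u_i)$ and $(u_i^\vee)$ are dual local frames of $U$ and $U^\vee$. Both operators have polynomial degree $1$ and weight $-1$. They satisfy $\kappa^2=\epsilon^2=0$ and $\kappa\epsilon+\epsilon\kappa=q$. Letting $z$ act as $\kappa+\epsilon$ therefore makes $M$ a bigraded $R$-module. Let $\cS$ be the associated $\bbG_m$-equivariant sheaf on $\cQ$.

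The direct image of $\cS$ under the double cover $\cQ\to\Proj_XR'$ is the pull-back of $\wedge^\bullet U$. Hence $\cS$ is maximal Cohen--Macaulay, so locally free, and $R\pi_*\cS(k)=M_k$ for $k\geq0$. On each fiber of $\pi$ the above is the usual construction of the spinor bundle from the irreducible Clifford module, normalized to have $2^r$ sections. Put
$$T_i:=\cO(i-n+1)\quad(0\leq i<n)\,,\qquad T_n:=\cS\,,\qquad \cT:=T_0\oplus\cdots\oplus T_n\,.$$
By Kapranov \cite{Kapranov}, $(T_0,\ldots,T_n)$ restricts to a full strong exceptional collection on every fiber. Vector bundles which restrict to a full exceptional collection on every fiber of a flat proper morphism of smooth varieties give a semi-orthogonal decomposition \cite[Thm.~3.1]{Samokhin}. In our case it reads
\begin{equation}\label{eq:sod}
\cD^b(\cQ)=\big\langle\pi^*\cD^b(X)\otimes T_0,\ldots,\pi^*\cD^b(X)\otimes T_n\big\rangle\,,
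\end{equation}
with all components equivalent to $\cD^b(X)$. This proves the ``if'' part of the theorem.

By cohomology and base change, $R\pi_*\mathcal{E}nd(\cT)$ is a locally free $\cO_X$-algebra $\Lambda$ placed in degree zero. Let $e_i$ be the idempotent corresponding to $T_i$. Then
$$e_i\Lambda e_j=\pi_*\mathcal{H}om(T_j,T_i)=\begin{cases}R_{i-j}& j\leq i<n\,,\\ M_{n-1-j}& j<i=n\,,\\ \cO_X& j=i=n\,,\\ 0& i<j\,.\end{cases}$$
The multiplication is given by the product of $R$ and by its action on $M$. The algebra $\Lambda$ has finitely many weights, and its diagonal blocks have weight zero.

\subsection{The skew differential}
Let $s$ be a nowhere vanishing section of $U$. We also regard it as a section of $R'_1$. Define $\cO_X$-linear operators on $R=R'\oplus R'z$ and on $M$ by
$$\partial(a+bz):=bs\quad(a,b\in R')\,,\qquad\partial(m):=(-1)^{w(m)+1}s\wedge m\quad(m\in M)\,.$$
They preserve the polynomial degree and have weight $1$. Together with the zero operator on $e_n\Lambda e_n$, they define an operator $\partial$ on $\Lambda$.

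\begin{lemma}\label{lem:key}
We have $\partial^2=0$ and $\partial(fg)=\partial(f)g+(-1)^{w(f)}f\partial(g)$ on $\Lambda$. Moreover, for $j<n$ the complex $(e_n\Lambda e_j,\partial)$ is exact.
\end{lemma}
\begin{proof}
On $R$ the operator $\partial$ takes values in $R'$ and vanishes on $R'$. On $M$ its square is zero because $s\wedge s=0$. Hence $\partial^2=0$.

The operator $\partial$ is $R'$-linear and the weights of $R'$ are even. So it suffices to check the product rule for $g=z$, with $f\in\{1,z\}$ or $f\in M$. For $f=1$ it is clear. For $f=z$ it reads $\partial(q)=sz-zs$, and both sides vanish. Now let $f=m\in M$. Exterior multiplication by $s$ anticommutes with $\epsilon$, and its anticommutator with $\kappa$ is multiplication by $s\in R'_1$. Writing the action of $R$ on the right, this says that $s\wedge(mz)=ms-(s\wedge m)z$. Since $w(mz)=w(m)-1$, we get
$$\partial(mz)=(-1)^{w(m)}\big(ms-(s\wedge m)z\big)=\partial(m)z+(-1)^{w(m)}m\,\partial(z)\,.$$

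Finally, up to the signs of its differentials, $(M_k,\partial)$ is the Koszul complex $(\wedge^\bullet U,s\wedge-)$ tensored with the vector bundle $R'_k$. It is exact because $s$ has no zeros.
\end{proof}

\subsection{The direct factor}
Choose a vector bundle $G$ which generates $\cD^b(X)$ as a thick subcategory; the sum of $\dim X+1$ consecutive powers of a very ample line bundle will do \cite{Orlov}. Fix a finite affine cover of $X$ and write $\check C(-)$ for its \v{C}ech complex. With the cup product,
$$A:=\check C(\mathcal{E}nd(G)\otimes\Lambda)$$
is a weighted dg algebra with finite-dimensional cohomology. Since $\partial$ is $\cO_X$-linear, Lemma~\ref{lem:key} shows that it induces a skew differential on $A$. Every diagonal block $e_iAe_i$ equals $A_X:=\check C(\mathcal{E}nd(G))$. We have $\perf(A_X)\simeq\cD^b(X)$, and $A_X$ is smooth because $X$ is. Hence $(A,\partial)$ is triangular.

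By \eqref{eq:sod} the bundle $\pi^*G\otimes\cT$ generates $\cD^b(\cQ)$, and $A$ is its derived endomorphism algebra. We therefore have an equivalence
\begin{equation}\label{eq:equiv}
\cD^b(\cQ)\stackrel{\sim}{\too}\perf(A)\,,\qquad E\mapsto\check C\big(G^\vee\otimes R\pi_*\mathcal{H}om(\cT,E)\big)\,.
\end{equation}
If $E$ is a complex of $\bbG_m$-equivariant sheaves, we can compute $R\pi_*$ with an invariant affine cover of $\cQ$. So \eqref{eq:equiv} sends equivariant objects to weighted modules.

Assume now that $\cD^b(\cQ)$ has a full exceptional collection. Every exceptional object on a smooth projective variety with a $\bbG_m$-action comes from the equivariant derived category \cite[Lemma~2.2]{Polishchuk}. Hence $\perf(A)$ has a full exceptional collection of weighted modules. By Theorem~\ref{thm:main2}, $\perf(B_1)$ has a full exceptional collection, where $B_1=\Tot(A,\partial)$.

Put $e':=1-e_n$. We have $e'B_1e_n=0$. The complex $e_nB_1e'$ is the total \v{C}ech complex of the bounded complex of vector bundles $\mathcal{E}nd(G)\otimes(e_n\Lambda e',\partial)$, so it is acyclic by Lemma~\ref{lem:key}. Therefore the inclusion of dg algebras
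$$e_nB_1e_n\times e'B_1e'\too B_1$$
is a quasi-isomorphism. As $e_nB_1e_n=A_X$, we obtain
$$\perf(B_1)\simeq\cD^b(X)\times\perf(e'B_1e')\,.$$
An exceptional object is indecomposable, so each member of our collection lies in one of the two factors. The members lying in the first factor form an exceptional collection in $\cD^b(X)$. Projecting onto that factor shows that this collection is full, which proves the theorem.

\section{Proof of Corollary~\ref{cor:Dubrovin}}

Call a variety {\em semi-simple} if its big quantum cohomology is generically semi-simple. We use the following consequences of the decomposition theorems for quantum cohomology:
\begin{itemize}
\item[(a)] the projectivization of a vector bundle is semi-simple if and only if its base is semi-simple \cite{IK};
\item[(b)] if the blow-up of a smooth projective variety $Y$ along a smooth center is semi-simple, then so is $Y$ \cite{Iritani}.
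\end{itemize}
Let $X$ be any smooth projective variety. Choose an ample line bundle $L$ such that $L-K_X$ and $L-2K_X$ are ample. We write divisor classes additively and omit pull-backs. Recall that a nef and relatively ample class becomes ample after adding an ample class from the base, and that the sum of an ample class and an effective class is big.

Suppose first that $X$ is semi-simple. Let $U:=\cO_X\oplus L$ and $\cQ:=\cQ(U)$, and let $\xi$ be the class of $\cO(1)$. We have $R_1=L\oplus\cO_X^{\oplus3}\oplus L^{-1}$. Hence $\xi+L$ is nef and relatively ample, and $\xi-L$ is effective. By adjunction,
$$-K_\cQ=3\xi-K_X=\big((\xi+L)+(L-K_X)\big)+2(\xi-L)\,,$$
so $-K_\cQ$ is big.

Let $Z\subset\cQ$ be the smooth subvariety on which $z$ and $U^\vee$ vanish. Projection from $Z$ defines a morphism
$$\Bl_Z\cQ\too\Proj_X\Sym(\cO_Xz\oplus U^\vee)\,.$$
It exhibits $\Bl_Z\cQ$ as a divisor in a projective bundle, namely in the blow-up of $\Proj_X\Sym(R_1)$ along $Z$. In local frames, the fiber of this divisor over $[z:u_1^\vee:u_2^\vee]$ is given by the linear equation $\lambda z^2=u_1u_1^\vee+u_2u_2^\vee$ in the coordinates $[\lambda:u_1:u_2]$. This equation never vanishes identically. So $\Bl_Z\cQ$ is obtained from $X$ by two successive projectivizations of vector bundles. By (a) and (b), $\cQ$ is semi-simple. If semi-simple varieties with big anticanonical class have full exceptional collections, then $\cQ$ has one, and so does $X$ by Theorem~\ref{thm:main}.

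Suppose next that $X$ has a full exceptional collection. By Orlov's projective bundle formula \cite{Orlov92}, so does $Y:=\Proj_X\Sym(\cO_X\oplus L)$. On $Y$ the class $\xi$ of $\cO(1)$ is nef and relatively ample, and $\xi-L$ is effective. Hence
$$-2K_Y=4\xi-2L-2K_X=\big(\xi+(L-2K_X)\big)+3(\xi-L)$$
is big. If the converse implication holds for varieties with big anticanonical class, then $Y$ is semi-simple, and so is $X$ by (a).

\section{Proof of Proposition~\ref{prop:nef}}

Since $-K_X$ is nef, there is a locally trivial fibration $\varphi:X\to Y$ with rationally connected fibers, where $Y$ is smooth and projective and $K_Y$ is numerically trivial \cite{CH,CCM}. On a variety with a full exceptional collection, every numerically trivial line bundle is trivial \cite[Lemma~2.1]{LZZ}. So the subsheaf $\varphi^*K_Y\subset\Omega_X^{\dim Y}$ is trivial, and $h^{\dim Y,0}(X)\neq0$. On the other hand $X$ is Hodge--Tate by \cite{MT}. Hence $Y$ is a point, and $X$ is rationally connected.

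\end{document}
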